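\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Spec{\mathcal{S}}
\newcommand\OO{\mathrm{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diam}{diam}
\newcommand\sump{\sideset{}{^P}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the bias in holonomy]{A short proof of the bias in holonomy\\ on compact hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dever studied a smoothed count of the primitive closed geodesics on a compact hyperbolic 3-manifold, weighted by a mean-zero function of the holonomy. She found its average, showed that it has a limiting distribution, and computed that distribution under a linear independence hypothesis. We give a short proof of all three results. A single test function in the trace formula, chosen to cancel the Weyl discriminant, shows that the normalized count is an absolutely convergent trigonometric series up to an exponentially small error. The distribution is then the image of one measure on a torus. We also prove that the series has infinitely many non-zero terms, which justifies the formula for the density.
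\end{abstract}

\maketitle

\section{Introduction and Background}

\subsection{Distribution of holonomy}

Let $\Gamma$ be a discrete, co-compact, torsion-free subgroup of $G=\mathrm{PSL}_2\C$, and let $M=\Gamma\backslash\mathbb{H}^3$. A non-trivial conjugacy class $[\gamma]$ of $\Gamma$ determines a closed geodesic of $M$, with a length $\ell(\gamma)>0$ and a holonomy $\hol(\gamma)\in\R/2\pi\Z$. Sarnak and Wakayama \cite{SW} proved that the holonomies of primitive geodesics become equidistributed as the length grows. Power-saving error terms were obtained by Margulis, Mohammadi, and Oh \cite{MMO} and by Dever and Mili\'cevi\'c \cite{DM}. Dever \cite{Dever} then showed that the next term in the count can favor one side of the circle.

To state her results, fix $\eta,\eta_0>0$ and a smooth, even function $\psi\geq0$ of integral $1$ supported in $[-1,1]$. Put $\psi_\eta(t)=\eta^{-1}\psi(t/\eta)$ and $g_{y,\eta}=\psi_\eta\star\chi_{[-y,y]}$. Fix also a smooth $f:\R/2\pi\Z\to\R$ with $\hat f(0)=0$. The bias count and its normalization are
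\[
L^P(y)=\sump_{[\gamma]}\ell(\gamma)\,f(\hol(\gamma))\,g_{y,\eta}(\ell(\gamma)),\qquad E(y)=e^{-y}L^P(y),
\]
where the sum runs over primitive classes. Write $m_\Gamma(\pi_{\nu,p})$ for the multiplicity in $L^2(\Gamma\backslash G)$ of the representation $\pi_{\nu,p}$ described in Section~\ref{background}, and let
\[
c_{s,\eta}=\frac1{1+is}\int_{\R}\psi_\eta(t)e^{(1+is)t}\,dt.
\]

\begin{theorem}\label{mean}
We have
\[
\lim_{Y\to\infty}\frac1Y\int_{\eta_0}^YE(y)\,dy=b_{f,\eta}:=2c_{0,\eta}\bigg(\sum_{p\geq1}m_\Gamma(\pi_{0,p})\,\Re\hat f(p)-2\,\Re\hat f(1)\bigg),
\]
and the series converges absolutely.
\end{theorem}

\begin{theorem}\label{dist}
There is a compactly supported probability measure $\mu_{f,\eta}$ on $\R$ such that, for every continuous $h:\R\to\C$,
\[
\lim_{Y\to\infty}\frac1Y\int_{\eta_0}^Yh(E(y))\,dy=\int_{\R}h\,d\mu_{f,\eta}.
\]
\end{theorem}

Let $(s_j,p_j)$ list, without repetition, the pairs $(s,p)$ with $s\in\R\setminus\{0\}$, $p\geq1$, $m_\Gamma(\pi_{is,p})>0$, and $\hat f(p)\neq0$. Set
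\begin{equation}\label{aj}
a_j=2\,m_\Gamma(\pi_{is_j,p_j})\,\hat f(-p_j)\,c_{s_j,\eta}.
\end{equation}

\begin{theorem}\label{LI}
Suppose that $f\neq0$ and that the $s_j$ are linearly independent over $\mathbb{Q}$. Then $\mu_{f,\eta}$ is symmetric about $b_{f,\eta}$ and has the smooth density
\[
p_{f,\eta}(x)=\frac1{2\pi}\int_{\R}\prod_jJ_0(|a_j|\xi)\,\cos\big(\xi(x-b_{f,\eta})\big)\,d\xi,
\]
where $J_0$ is the Bessel function and the integral converges absolutely. There is a bias exactly when $b_{f,\eta}\neq0$. More precisely, the set $\{y>0:E(y)>0\}$ has a natural density, which is greater than, equal to, or less than $\frac12$ according as $b_{f,\eta}$ is positive, zero, or negative.
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{Dever}, with the following points made explicit.
\begin{enumerate}
\item The condition $\hat f(0)=0$ is a standing assumption there. We do not assume that $f$ is even or that $h$ is Lipschitz.
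\item The trace formula counts $\pi_{\nu,p}\cong\pi_{-\nu,-p}$ once, so the sum over $p\neq0$ in \cite{Dever} appears here as a sum over $p\geq1$.
\item Linear independence refers to the indexed list of parameters, as in the original proof \cite[Corollary 4.3 and Remark 5.2]{Dever}. Coincidences among the $|s_j|$ are treated in Remark~\ref{merge}.
\item The density is printed in \cite{Dever} with the factor $(2\pi)^{-2}$; total mass $1$ requires $(2\pi)^{-1}$. The case $f=0$ has to be excluded, since it gives a point mass.
\end{enumerate}
\end{remark}

\subsection{Chebyshev's bias and earlier methods}

The model for these theorems is the work of Rubinstein and Sarnak \cite{RS} on prime number races. There an explicit formula expresses the error term as a trigonometric series, and the Kronecker--Weyl theorem produces its distribution. The method, with its products of Bessel functions, goes back to Jessen and Wintner \cite{JW}; see \cite{ANS, Bailleul} for general versions.

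The only earlier proof of Theorems \ref{mean}--\ref{LI} that we know is Dever's, and we keep its outline. She inserts the long cutoff $g_{y,\eta}$, multiplied by $e^u+e^{-u}$, into an even and an odd trace formula. This leaves an unwanted weight on each geodesic, which is removed by a second pair of trace formulas. The resulting spectral sums are estimated range by range with a local Weyl bound. The distribution is then constructed from finite truncations and L\'evy's continuity theorem. None of these steps is needed below.

The devices that replace them have classical sources. Canceling the Weyl discriminant is the test-function counterpart of writing Ruelle's zeta function in terms of Selberg zeta functions, as in Fried \cite{Fried}. We remove powers of geodesics by inclusion--exclusion, as one does for prime powers, and we estimate them by reapplying the main formula, as in \cite[Lemma 3.4]{Dever}. Section~\ref{distribution} is Weyl's equidistribution argument \cite{Weyl}, run on an infinite torus. Lemma~\ref{nonzero} locates spectrum with a test function whose transform has a prescribed sign, a technique used in \cite{BS, LL}. Burrin and Voskou \cite{BV} likewise use the identity term of a trace formula to show that the trigonometric series of a smoothed count, in their case of orthogeodesics, is not zero.

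\subsection{Overview}

The cutoff $g_{y,\eta}(u)$ is the integral of the short windows $\psi_\eta(u-t)$ over $|t|\leq y$, so we first count geodesics in one window. A distant window does not meet its reflection in the origin. It can therefore be made into an even test function whatever the parity of $f$, and the identity term vanishes. We multiply it by the full denominator
\[
W(u,\theta)=e^u-2\cos\theta+e^{-u}
\]
of the geometric side, so that no weight is left to remove. Translating the window only multiplies three fixed sequences of spectral coefficients by exponentials. Hence the absolute convergence of the trace formula is the only spectral estimate we need. The bias from the trivial representation is simply the second term of $W^2=e^{2u}-4e^u\cos\theta+\cdots$.

Section~\ref{count} carries this out, and Section~\ref{distribution} deduces Theorems \ref{mean} and \ref{dist}. Section~\ref{independence} proves Theorem~\ref{LI}. It includes a proof that the Bessel product is integrable, a point not addressed in \cite{Dever}. Apart from textbook facts, the only input is the trace formula. We do not track the dependence of error terms on $\eta$ or revisit the dihedral example of \cite{Dever}; neither enters the three theorems.

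\subsection{Notation}

Implied constants may depend on $\Gamma$ and on the fixed functions and parameters, but not on $y$. We write
\[
\hat f(p)=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-ip\theta}\,d\theta,\qquad
\tilde\phi(z)=\int_{\R}\phi(u)e^{zu}\,du\quad(\phi\in C_c^\infty(\R),\ z\in\C).
\]
In particular, $c_{s,\eta}=\tilde\psi_\eta(1+is)/(1+is)$.

\section{Background on the Trace Formula}\label{background}

\subsection{Geodesics and representations}

Identify the diagonal subgroup of $G$ with $T=\R\times\R/2\pi\Z$, written additively, by sending $(u,\theta)$ to $\mathrm{diag}(e^{(u+i\theta)/2},e^{-(u+i\theta)/2})$. We give $T$ the measure $dt=du\,d\theta/2\pi$. Every $\gamma\neq1$ in $\Gamma$ is conjugate in $G$ to $t_\gamma=(\ell(\gamma),\hol(\gamma))$. Its class is $[\gamma_0^k]$ for a unique primitive class $[\gamma_0]$ and a unique $k\geq1$, and then $t_\gamma=k\,t_{\gamma_0}$. We will use the crude bound
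\begin{equation}\label{crude}
\#\{[\gamma]:\ell(\gamma)\leq x\}\ll e^{2x}.
\end{equation}
To see it, fix $o\in\mathbb{H}^3$. Each class has a representative whose axis passes within $\diam M$ of $o$, and this element moves $o$ by at most $\ell(\gamma)+2\diam M$. By comparison of volumes, a ball of radius $r$ contains $\OO(e^{2r})$ points of the orbit $\Gamma o$.

Let $\pi_{\nu,p}$ be the representation of $G$ unitarily induced from the character $e^{\nu u+ip\theta}$ of $T$. Up to equivalence, the non-trivial irreducible unitary representations of $G$ are the principal series, with $\nu\in i\R$ and $p\in\Z$, and the complementary series, with $0<\nu<1$ and $p=0$. They satisfy $\pi_{\nu,p}\cong\pi_{-\nu,-p}$ and no other relations \cite[Theorem 16.2]{Knapp}.

Let $\Spec$ contain one pair $(\nu,p)$, with $p\geq0$, for each such class that occurs in $L^2(\Gamma\backslash G)$. The pairs with $p=0$ correspond to the non-zero Laplace eigenvalues $1-\nu^2$ of $M$. Consequently only finitely many pairs in $\Spec$ have $|\nu|+p<1$, and these include the complementary series. Let $\nu_1<1$ be the largest complementary parameter in $\Spec$, with $\nu_1=0$ if there is none.

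\subsection{The non-spherical trace formula}

For $F\in C_c^\infty(T)$, put $\hat F(\nu,p)=\int_TF(u,\theta)e^{\nu u+ip\theta}\,dt$. We use Selberg's trace formula in the form given by Lin and Lipnowski \cite[Corollary B.7]{LL}; see also \cite[Theorem 2.1]{DM}. Here $W(u,\theta)=|1-e^{u+i\theta}|\,|1-e^{-u-i\theta}|$ is the square root of the modulus of the Weyl discriminant.

\begin{theorem}[Selberg; Lin--Lipnowski]\label{trace}
If $F\in C_c^\infty(T)$ satisfies $F(-t)=F(t)$, then
\[
\sum_{[\gamma]\neq1}\ell(\gamma_0)\frac{F(t_\gamma)}{W(t_\gamma)}-\frac{\vol M}{2\pi}\big(\partial_u^2F+\partial_\theta^2F\big)(0,0)
=\frac12\int_TWF\,dt+\sum_{(\nu,p)\in\Spec}m_\Gamma(\pi_{\nu,p})\hat F(\nu,p),
\]
and the sum over $\Spec$ converges absolutely.
\end{theorem}

Absolute convergence is part of the trace formula for a compact quotient, whose spectral side is the trace of a trace class operator; see \cite{Wallach}. It extends at once to test functions that are not even.

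\begin{lemma}\label{abs}
For every $F\in C_c^\infty(T)$ and every integer $N\geq0$,
\[
\sum_{(\nu,p)\in\Spec}m_\Gamma(\pi_{\nu,p})\,(1+|\nu|+p)^N\,|\hat F(\nu,p)|<\infty.
\]
\end{lemma}

\begin{proof}
The transforms of $\partial_uF$ and $\partial_\theta F$ are $-\nu\hat F$ and $-ip\hat F$, so it suffices to treat $N=0$. For even $F$, this is in Theorem~\ref{trace}. For odd $F$, apply the even case to $\partial_uF$ and $\partial_\theta F$, and recall that $|\nu|+p\geq1$ for all but finitely many pairs. Every $F$ is the sum of an even and an odd function.
\end{proof}

\section{Counting the Bias}\label{count}

For a real-valued $\phi\in C_c^\infty(\R)$, consider the count of all geodesics in a window at $y$,
\[
S[f,\phi](y)=\sum_{[\gamma]\neq1}\ell(\gamma_0)\,f(\hol(\gamma))\,\phi(\ell(\gamma)-y).
\]

\begin{prop}\label{window}
For any such $\phi$ and any smooth, real-valued $f$ with $\hat f(0)=0$, we have
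\[
S[f,\phi](y)=e^yA(y)+\OO(e^{\nu_1y})\qquad(y\to\infty),
\]
where $A$ is the bounded function given by the absolutely and uniformly convergent series
\[
A(y)=-4\,\tilde\phi(1)\,\Re\hat f(1)+2\sum_{\substack{(is,p)\in\Spec\\p\geq1}}m_\Gamma(\pi_{is,p})\,\Re\big(\hat f(-p)\,\tilde\phi(1+is)\,e^{isy}\big).
\]
In particular, $S[f,\phi](y)=\OO(e^y)$.
\end{prop}

\begin{proof}
Let $\Phi(u,\theta)=W(u,\theta)\phi(u-y)f(\theta)$, with $y$ so large that $\Phi$ is supported in $u>0$. Apply Theorem~\ref{trace} to $F(t)=\Phi(t)+\Phi(-t)$. This function vanishes near the origin and agrees with $\Phi$ at every $t_\gamma$, so
\begin{equation}\label{exact}
S[f,\phi](y)=\int_TW^2\,\phi(u-y)f(\theta)\,dt+\sum_{(\nu,p)\in\Spec}m_\Gamma(\pi_{\nu,p})\big(\hat\Phi(\nu,p)+\hat\Phi(-\nu,-p)\big).
\end{equation}
For $u>0$ we have $W^2=e^{2u}-4e^u\cos\theta+\OO(1)$. Since $f$ has mean zero, the integral equals $-4e^y\tilde\phi(1)\Re\hat f(1)+\OO(1)$.

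For the sum, the substitution $u\mapsto u+y$ gives
\[
\hat\Phi(\nu,p)=e^{(\nu+1)y}\hat F_+(\nu,p)+e^{\nu y}\hat F_0(\nu,p)+e^{(\nu-1)y}\hat F_-(\nu,p),
\]
where $F_\pm=e^{\pm u}\phi(u)f(\theta)$ and $F_0=-2\phi(u)f(\theta)\cos\theta$ do not depend on $y$. Note that $\hat F_\pm(\nu,p)=\tilde\phi(\nu\pm1)\hat f(-p)$, which vanishes for $p=0$. Thus the finitely many complementary series contribute only through $F_0$, and they give $\OO(e^{\nu_1y})$.

For $\nu=is$, the two terms in the summand of \eqref{exact} are complex conjugates, because $\Phi$ is real. By Lemma~\ref{abs}, the parts coming from $F_0$ and $F_-$ sum to $\OO(1)$. The part coming from $F_+$ is $e^y$ times the series in $A(y)$, which converges absolutely and uniformly by the same lemma.
\end{proof}

It remains to discard the imprimitive geodesics and integrate in $y$.

\begin{prop}\label{explicit}
Let $\delta=\min(\frac12,1-\nu_1)>0$. As $y\to\infty$,
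\[
E(y)=b_{f,\eta}+\sum_j\Re\big(a_je^{is_jy}\big)+\OO(e^{-\delta y}).
\]
The series defining $b_{f,\eta}$ converges absolutely, and $\sum_j(1+|s_j|+p_j)^N|a_j|<\infty$ for every $N$.
\end{prop}

\begin{proof}
Take $\phi=\psi_\eta$. Let $S^P(y)$ be the part of $S[f,\phi](y)$ coming from primitive classes, and let $S_d(y)$ be the part coming from classes $[\gamma_0^k]$ with $d\mid k$. The latter are the $d$-th powers of all non-trivial classes, each taken once. The function $f(d\,\cdot)$ again has mean zero, so Proposition~\ref{window} gives, for fixed $d$,
\[
S_d(y)=S[f(d\,\cdot),\phi(d\,\cdot)](y/d)=\OO(e^{y/d}).
\]
The combination $S_1-S_2-S_3+S_6$ retains exactly the exponents $k$ prime to $6$, so it differs from $S^P$ only by terms with $k\geq5$. Such a term vanishes unless $\ell(\gamma_0)\leq(y+\eta)/5$ and $k\leq(y+\eta)/\ell(\gamma_0)$. Each $[\gamma_0]$ therefore contributes $\OO(y)$, and by \eqref{crude} the total is $\OO(ye^{2y/5})$. Applying Proposition~\ref{window} to $S_1$, we obtain
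\[
S^P(y)=e^yA(y)+\OO(e^{(1-\delta)y}).
\]

Now $g_{y,\eta}(u)=\int_{-y}^y\psi_\eta(u-t)\,dt$. The function $S^P$ is continuous and vanishes on $(-\infty,-\eta]$, and $A$ is bounded. Hence
\[
L^P(y)=\int_{-y}^yS^P(t)\,dt=\int_{-\infty}^ye^tA(t)\,dt+\OO(e^{(1-\delta)y}).
\]
We integrate term by term, using
\[
\int_{-\infty}^y\tilde\psi_\eta(1+is)\,e^{(1+is)t}\,dt=c_{s,\eta}\,e^{(1+is)y}.
\]
The first term of $A$ and the terms with $s=0$ give $e^yb_{f,\eta}$. The other terms give $e^y\sum_j\Re(a_je^{is_jy})$. Finally, $|\hat f(-p)c_{s,\eta}|\leq|\hat F_+(is,p)|$, so the convergence statements follow from Lemma~\ref{abs}.
\end{proof}

\begin{remark}
The proof shows that a complementary series $\pi_{\nu,0}$ contributes
\[
-2\,m_\Gamma(\pi_{\nu,0})\,\Re\hat f(1)\,\tilde\psi_\eta(\nu)\,\frac{e^{\nu y}}{\nu}+\OO(1)
\]
to $L^P(y)$. These terms are omitted in \cite[Lemma 3.3]{Dever}, although $f(\theta)\cos\theta$ need not have mean zero. The error $\OO(e^{y/2})$ in \cite[Proposition 3.5]{Dever} must therefore be enlarged to $\OO(e^{\nu_1y})$ when $\nu_1>\frac12$ and $\Re\hat f(1)\neq0$. This has no effect on the three theorems.
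\end{remark}

\section{Limiting Distribution of the Bias}\label{distribution}

Let $X$ be the compact group of sequences $z=(z_j)$ of complex numbers of modulus $1$. Define
\[
Q(z)=b_{f,\eta}+\sum_j\Re(a_jz_j),\qquad z(y)=(e^{is_jy})_j.
\]
By Proposition~\ref{explicit}, $Q$ is continuous on $X$ and $E(y)-Q(z(y))\to0$.

\begin{proof}[Proof of Theorems \ref{mean} and \ref{dist}]
For $H\in C(X)$, consider the limit
\[
\lambda(H)=\lim_{Y\to\infty}\frac1Y\int_{\eta_0}^YH(z(y))\,dy.
\]
It exists for every monomial $z^n=\prod_jz_j^{n_j}$, where the $n_j$ are integers and all but finitely many are zero. Indeed,
\begin{equation}\label{monomial}
\lambda(z^n)=\begin{cases}1&\text{if }\sum_jn_js_j=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The monomials span a dense subspace of $C(X)$ by the Stone--Weierstrass theorem, and the averages are bounded by $\|H\|_\infty$. So the limit exists for every $H$. The functional $\lambda$ is positive and $\lambda(1)=1$, so by the Riesz representation theorem it is a probability measure on $X$.

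Let $\mu_{f,\eta}$ be the image of $\lambda$ under $Q$. It is supported on the compact set $Q(X)$. A continuous $h$ is uniformly continuous on bounded sets, so $h(E(y))-h(Q(z(y)))\to0$. The average of $h(E(y))$ therefore tends to $\lambda(h\circ Q)=\int h\,d\mu_{f,\eta}$, which proves Theorem~\ref{dist}.

Since $s_j\neq0$, \eqref{monomial} gives $\lambda(z_j)=0$. Thus $\lambda(Q)=b_{f,\eta}$, and the case $h(x)=x$ is Theorem~\ref{mean}.
\end{proof}

\begin{remark}
The rate of approximation in \cite[Theorem 4.4]{Dever} also follows. Let $Q_R$ be $Q$ with the sum restricted to $|s_j|,p_j<R$. The limiting distribution of $Q_R(z(y))$ is the image $\mu_R$ of $\lambda$ under $Q_R$. If $h$ has Lipschitz constant $k_h$, then for every $N$,
\[
\Big|\int h\,d\mu_{f,\eta}-\int h\,d\mu_R\Big|\leq k_h\|Q-Q_R\|_\infty\ll_Nk_hR^{-N}.
\]
\end{remark}

\section{The Distribution under Linear Independence}\label{independence}

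The formula for the density will come from Fourier inversion, which requires enough non-zero amplitudes $a_j$. This needs an argument, because $c_{s,\eta}$ may vanish for infinitely many real $s$.

\begin{lemma}\label{nonzero}
If $f\neq0$, then $a_j\neq0$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Fix $p\geq1$ with $\hat f(p)\neq0$, and let $\epsilon=1/(6\eta)$. By dilating a bump function, choose a real, even $k\in C_c^\infty(\R)$ with $\|k'\|_2<\epsilon\|k\|_2$. The even function $g=\epsilon^2\,k\star k+k'\star k'$ satisfies
\[
g(0)=\epsilon^2\|k\|_2^2-\|k'\|_2^2>0,\qquad
\tilde g(is)=(\epsilon^2-s^2)\,\tilde k(is)^2\leq0\quad(s\in\R,\ |s|\geq\epsilon).
\]
Apply Theorem~\ref{trace} to $F(u,\theta)=2g(u)\cos(Ru+p\theta)$. Since $|F|\leq2|g|$, the sum over $[\gamma]$ and the integral are bounded independently of $R$. What remains is
\[
\sum_{s:\,(is,p)\in\Spec}m_\Gamma(\pi_{is,p})\,\tilde g\big(i(s-R)\big)=\frac{\vol M}{\pi}\,g(0)R^2+\OO(1).
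\]
For large $R$ the right side is positive, so some $s$ in the sum lies in $(R-\epsilon,R+\epsilon)$. Hence $(0,R]$ contains at least $R/(2\epsilon)-\OO(1)=3\eta R-\OO(1)$ distinct $s$ with $(is,p)\in\Spec$.

On the other hand, the entire function $s\mapsto\tilde\psi_\eta(1+is)$ equals $c_{0,\eta}>0$ at $s=0$ and has modulus at most $c_{0,\eta}e^{\eta|s|}$. By Jensen's formula on the disc of radius $eR$, it has at most $e\eta R$ zeros in $|s|\leq R$. As $e<3$, infinitely many of the parameters above have $c_{s,\eta}\neq0$, and the lemma follows from \eqref{aj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LI}]
Write $b=b_{f,\eta}$ and $\mu=\mu_{f,\eta}$. By linear independence and \eqref{monomial}, $\lambda(z^n)=0$ for every $n\neq0$. So $\lambda$ is the Haar measure of $X$, under which the $z_j$ are independent and uniformly distributed. Since $Q(-z)=2b-Q(z)$, the measure $\mu$ is symmetric about $b$. From $J_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{-ix\cos\alpha}\,d\alpha$ and the uniform convergence of the series for $Q$, we get
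\begin{equation}\label{bessel}
\int_{\R}e^{-i\xi x}\,d\mu(x)=\int_Xe^{-i\xi Q}\,d\lambda=e^{-i\xi b}\prod_jJ_0(|a_j|\xi).
\end{equation}
For real $x$ we have $|J_0(x)|\leq1$ and $J_0(x)\ll|x|^{-1/2}$. By Lemma~\ref{nonzero}, the product thus decays faster than any power of $|\xi|$. Fourier inversion gives a smooth density, which takes the stated form because the product is even in $\xi$.

In particular, $\mu$ has no atoms. Approximating the indicator function of $(0,\infty)$ from above and below in Theorem~\ref{dist}, we see that $\{y>0:E(y)>0\}$ has natural density $\mu((0,\infty))$. By symmetry,
\[
\mu((0,\infty))=\tfrac12+\tfrac12\,\mathrm{sgn}(b)\,\lambda\big(\{z:|Q(z)-b|<|b|\}\big).
\]
If $b\neq0$, the set on the right is open, and it contains any $z$ for which every $a_jz_j$ is purely imaginary. It therefore has positive Haar measure, which completes the proof.
\end{proof}

\begin{remark}\label{merge}
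Suppose only that the distinct values among the $|s_j|$ are linearly independent. Terms of equal frequency then have to be combined before the Bessel product is formed. For $s>0$, put $a(s)=\sum_{s_j=s}a_j+\sum_{s_j=-s}\overline{a_j}$. The same proof, with one coordinate for each frequency, gives \eqref{bessel} with $\prod_sJ_0(|a(s)|\xi)$ as the product. It also shows that $\mu$ is symmetric about $b$ and that $\mu((0,\infty))-\mu((-\infty,0))$ has the sign of $b$. The formula for the density holds with this product whenever at least three of the $a(s)$ are non-zero.
\end{remark}

\end{document}
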